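\documentclass[10pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{\bf A Short Proof of the Limit Theorem for Radix Sort and Tries with Markovian Input}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of bits that radix sort reads from $n$ strings is the external path length of the trie that stores them. For independent strings from a binary Markov source, Leckey, Neininger and Szpankowski found the mean and the variance of this quantity and showed that it is asymptotically normal. We give a short and elementary proof of their theorem, with the same error terms and for every initial distribution. The cost of inserting a string agrees, up to an error bounded in $L_2$, with a stopping time that depends on this string alone. By the Efron--Stein inequality, the path length is therefore a sum of $n$ independent random variables plus a remainder of variance $\bo(n)$. No recurrences, poissonization or probability metrics are needed.
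\end{abstract}

\section{Introduction}

A \emph{trie} stores a set of strings in a tree by routing each string along its symbols until it is separated from all the others. \emph{Radix sort} separates the strings in the same way, so its cost is the sum of the depths of the strings in the trie, called the external path length; see \cite{Knuth98}. We consider this cost for $n$ independent strings, each of which is a trajectory of a Markov chain on $\{0,1\}$.

For memoryless sources the variance and the limit law of the path length have long been known \cite{JaRe88,KiPrSz89}. Proofs of asymptotic normality for trie parameters have also been based on martingale difference arrays \cite{Schach01} and on the contraction method \cite{NeRu04}. For Markov sources, the depth of a single string was analyzed by Jacquet and Szpankowski \cite{JaSz91}. The path length is harder because the depths of different strings are dependent.

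Its limit law was obtained by Leckey, Neininger and Szpankowski \cite{LeNeSz15}, following their extended abstract \cite{LeNeSz13}. Their proof starts from a system of distributional recurrences and develops four transfer lemmas for such systems. For the variance, the cost is split into a main part and a part of variance $\bo(n)$, following Schachinger \cite{Schach95}, and the second part is controlled by poissonization and depoissonization. Normality then comes from a contraction argument in a product Zolotarev metric. We know of no essentially different proof. Janson \cite[Remark 1.1]{Janson22} notes that his method for proving normality in tries also applies to Markov sources under suitable conditions, but defers this to later work.

We decompose the cost by strings instead of by subtrees. Let $T_n(\Xi)$ be the length of the shortest prefix of the string $\Xi$ that has probability less than $1/n$. Before this level, the prefixes of $\Xi$ are likely to be shared with several other strings, and after it they are likely to be shared with none. The exceptions have geometrically small probabilities on both sides. Hence inserting $\Xi$ costs $T_n(\Xi)$, up to an error bounded in $L_2$. The Efron--Stein inequality turns this into a bound $\bo(n)$ on the variance of the difference between the path length and $\sum_j T_n(\Xi_j)$. The latter sum has independent terms, and their first two moments are read off from a martingale.

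The ingredients have known origins. The comparison of a depth with a first passage time is the basis of Janson's renewal approach to tries with memoryless input \cite[Section 3]{Janson12}; he also suggests using it for Markov sources. See Pittel \cite{Pittel85} for earlier work relating depths to prefix probabilities. Devroye \cite{Devroye05} applied concentration inequalities to trie parameters, viewed as functions of independent strings. Approximating a statistic by a sum of independent terms is H\'ajek's method \cite{Hajek68}, and the variance bound is due to Efron and Stein \cite{EfSt81} and Steele \cite{Steele86}. Our martingale is the standard one associated with the Poisson equation of a Markov chain \cite[Section 17.4]{MeTw93}. The contribution of this paper is to combine these ideas by applying the Efron--Stein inequality to the \emph{remainder}. All auxiliary statements are proved below, apart from textbook facts such as Lindeberg's theorem.

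\medskip\noindent
{\bf Notations:} Logarithms are natural, $\|X\|_2:=(\E[X^2])^{1/2}$, and $B(n,p)$ is the binomial distribution. The constants $C$, which may differ from line to line, and all constants implied by $\bo(\cdot)$ depend only on the transition matrix of the source. In particular, they depend neither on $n$ nor on the initial distribution.

\section{Main Results}\label{sec:main}

We fix the cost measure and the input model, and then state the theorem.

\medskip\noindent
{\bf Radix sort.} Let $\Xi_1,\Xi_2,\ldots$ be infinite strings over $\Sigma=\{0,1\}$. For a finite word $w\in\Sigma^*$, possibly empty, let $N_n(w)$ be the number of strings among $\Xi_1,\ldots,\Xi_n$ that begin with $w$. These strings form the bucket $w$. Radix sort splits a bucket exactly when it holds at least two strings, and to do so it reads one bit from each of them. The total number of bucket operations is therefore
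\begin{equation}\label{def_B}
B_n=\sum_{w\in\Sigma^*}N_n(w)\,\Ind_{\{N_n(w)\ge2\}}.
\end{equation}
This is also the external path length of the trie, because the depth of a string is the number of its prefixes that it shares with another string. Note that $B_0=B_1=0$ and that $B_n$ is a symmetric function of $\Xi_1,\ldots,\Xi_n$.

\medskip\noindent
{\bf The Markov source.} The strings are independent copies of a Markov chain on $\Sigma$ with an arbitrary initial distribution $\mu=(\mu_0,\mu_1)$ and a transition matrix $(p_{ij})$ such that
\begin{equation}\label{cond}
0<p_{ij}<1\ \text{ for all } i,j\in\Sigma,\qquad\text{and not all } p_{ij}\text{ equal } \tfrac12 .
\end{equation}
The stationary distribution and the entropy rate $H>0$ are given by
\[
\pi_0=\frac{p_{10}}{p_{01}+p_{10}},\quad \pi_1=\frac{p_{01}}{p_{01}+p_{10}},\qquad
H=\pi_0H_0+\pi_1H_1,\quad H_i=-\sum_{j\in\Sigma}p_{ij}\log p_{ij}.
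\]
We also put
\begin{equation}\label{def_sigma}
d:=\frac{H_1-H_0}{p_{01}+p_{10}},\qquad
v_i:=p_{i0}p_{i1}\Big(\log\frac{p_{i0}}{p_{i1}}+d\Big)^2,\qquad
\sigma^2:=\frac{\pi_0v_0+\pi_1v_1}{H^3}.
\end{equation}
Here $\sigma^2>0$. Indeed, $v_0=v_1=0$ would mean $p_{00}/p_{01}=p_{10}/p_{11}=e^{-d}$. The two rows of the matrix would then be equal, so $d=0$ and all $p_{ij}=1/2$, contrary to \eqref{cond}.

\begin{thm}[Leckey, Neininger and Szpankowski {\cite[Theorem 2.1]{LeNeSz15}}]\label{thm:main}
Assume \eqref{cond}. For every initial distribution $\mu$, as $n\to\infty$,
\[
\E[B_n]=\frac1H\,n\log n+\bo(n),\qquad
\V(B_n)=\sigma^2n\log n+\bo\big(n\sqrt{\log n}\big),
\]
and
\[
\frac{B_n-\E[B_n]}{\sqrt{\V(B_n)}}\stackrel{d}{\longrightarrow}\mathcal N(0,1).
\]
Both error terms are uniform in $\mu$.
\end{thm}

The proof rests on two lemmas. Section~\ref{sec:insert} compares the cost of one insertion with a stopping time, and Section~\ref{sec:mart} compares this stopping time with a stopped martingale. The three assertions of the theorem are deduced in Sections~\ref{sec:mean}, \ref{sec:var} and \ref{sec:limit}.

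\section{The Cost of an Insertion}\label{sec:insert}

Fix $n\ge1$ and write $\Xi=\xi_1\xi_2\ldots$ for the last string $\Xi_n$. The probabilities of its prefixes are
\[
P_0:=1,\qquad P_k:=\mu_{\xi_1}p_{\xi_1\xi_2}\cdots p_{\xi_{k-1}\xi_k},\quad k\ge1.
\]
They are almost surely positive and nonincreasing in $k$. With $q:=\max_{i,j}p_{ij}<1$ we have
\begin{equation}\label{decay}
P_{k+1}\le qP_k,\qquad k\ge1.
\end{equation}
Define
\[
T_n=T_n(\Xi):=\min\{k\ge1: nP_k<1\}.
\]
For $k\ge0$ we have $k<T_n$ if and only if $nP_k\ge1$. Since $P_k\le q^{k-1}$,
\begin{equation}\label{T_bound}
1\le T_n\le 2+\frac{\log n}{\log(1/q)}.
\end{equation}

\begin{lem}\label{lem:insert}
For all $n\ge1$ we have $\|B_n-B_{n-1}-T_n\|_2\le C$.
\end{lem}

\begin{proof}
Let $N_k:=N_{n-1}(\xi_1\ldots\xi_k)$ for $k\ge0$. Given $\Xi$, this variable has the $B(n-1,P_k)$ distribution. Inserting $\Xi$ affects only those terms of \eqref{def_B} for which $w$ is a prefix of $\Xi$. The term of $\xi_1\ldots\xi_k$ grows by $g(N_k)$, where $g(0)=0$, $g(1)=2$ and $g(m)=1$ for $m\ge2$. Thus
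\[
B_n=B_{n-1}+T_n+\sum_{k\ge0}U_k,\qquad U_k:=g(N_k)-\Ind_{\{k<T_n\}}.
\]
We condition on $\Xi$, which fixes $T_n$ and all $P_k$. Clearly $|U_0|\le1$.

If $k\ge T_n$, then $U_k^2\le4N_k$. By \eqref{decay} and $nP_{T_n}<1$,
\[
\E[U_k^2\mid\Xi]\le4nP_k\le4q^{\,k-T_n}.
\]

If $1\le k<T_n$, then $U_k^2=\Ind_{\{N_k\le1\}}\le2/(N_k+1)$. For a $B(n-1,p)$ variable $N$, the identity $\frac1{m+1}\binom{n-1}{m}=\frac1n\binom n{m+1}$ gives $\E[1/(N+1)]\le1/(np)$. By \eqref{decay} and $nP_{T_n-1}\ge1$,
\[
\E[U_k^2\mid\Xi]\le\frac2{nP_k}\le2q^{\,T_n-1-k}.
\]

Minkowski's inequality for the conditional distribution, with two geometric series, now yields
\[
\E\Big[\Big(\sum_{k\ge0}|U_k|\Big)^2\,\Big|\,\Xi\Big]^{1/2}\le1+\frac{2+\sqrt2}{1-\sqrt q}.
\]
By induction on $n$, this and \eqref{T_bound} show that $B_n$ is finite and square integrable. Squaring the last inequality and taking expectations proves the lemma.
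\end{proof}

\section{A Stopped Martingale}\label{sec:mart}

This section concerns the single string $\Xi$. With $d$ from \eqref{def_sigma}, let
\[
Y_k:=H+\log p_{\xi_k\xi_{k+1}}-d\,(\xi_{k+1}-\xi_k),\qquad
X_n=X_n(\Xi):=\frac1H\sum_{k=1}^{T_n-1}Y_k .
\]
The $Y_k$ are uniformly bounded, so \eqref{T_bound} gives
\begin{equation}\label{X_bound}
|X_n|\le C\log n,\qquad n\ge2.
\end{equation}

\begin{lem}\label{lem:mart}
For all $n\ge1$,
\[
\E[X_n]=0,\qquad \Big\|T_n-\frac{\log n}H-X_n\Big\|_2\le C,\qquad \E[X_n^2]=\sigma^2\log n+\bo(1).
\]
\end{lem}

\begin{proof}
Let $\F_k:=\sigma(\xi_1,\ldots,\xi_k)$ for $k\ge1$. The drift $\E[\xi_{k+1}-\xi_k\mid\F_k]$ equals $p_{01}$ if $\xi_k=0$ and $-p_{10}$ if $\xi_k=1$. Checking these two cases shows that, for any real numbers $a_0,a_1$,
\begin{equation}\label{poisson}
a_{\xi_k}=\pi_0a_0+\pi_1a_1-\frac{a_1-a_0}{p_{01}+p_{10}}\,\E[\xi_{k+1}-\xi_k\mid\F_k].
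\end{equation}
Since $\E[\log p_{\xi_k\xi_{k+1}}\mid\F_k]=-H_{\xi_k}$, the choice $a_i=H_i$ gives $\E[Y_k\mid\F_k]=0$. Given $\F_k$, on the event $\{\xi_k=i\}$, the variable $Y_k$ takes two values with probabilities $p_{i0}$ and $p_{i1}$, and these values differ by $\log(p_{i0}/p_{i1})+d$. Hence $\E[Y_k^2\mid\F_k]=v_{\xi_k}$.

We have $\{k<T_n\}\in\F_k$, and $T_n$ is bounded. So $HX_n=\sum_{k\ge1}\Ind_{\{k<T_n\}}Y_k$ is a finite sum of martingale differences, and therefore
\begin{equation}\label{wald}
\E[X_n]=0,\qquad H^2\,\E[X_n^2]=\E\Big[\sum_{k=1}^{T_n-1}v_{\xi_k}\Big].
\end{equation}

Summing the definition of $Y_k$ gives $HX_n=H(T_n-1)+\log(P_{T_n}/P_1)-d\,(\xi_{T_n}-\xi_1)$, that is,
\begin{equation}\label{telescope}
HT_n-\log n-HX_n=H+d\,(\xi_{T_n}-\xi_1)+\log P_1-\log(nP_{T_n}).
\end{equation}
Now $nP_{T_n}<1\le nP_{T_n-1}$, and the ratio $P_{T_n}/P_{T_n-1}$ is either $P_1$ or one of the $p_{ij}$. Thus $|\log(nP_{T_n})|\le C+|\log P_1|$, and \eqref{telescope} is at most $C+2|\log P_1|$ in absolute value. Since $x\log^2x\le1$ on $(0,1]$, we have $\E[\log^2P_1]\le2$ for every $\mu$. This proves the second assertion. In particular, $\E[T_n]=H^{-1}\log n+\bo(1)$.

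Finally, take $a_i=v_i$ in \eqref{poisson}, multiply by the $\F_k$-measurable factor $\Ind_{\{k<T_n\}}$, take expectations and sum over $k\ge1$. This gives
\[
\E\Big[\sum_{k=1}^{T_n-1}v_{\xi_k}\Big]
=(\pi_0v_0+\pi_1v_1)\,\E[T_n-1]-\frac{v_1-v_0}{p_{01}+p_{10}}\,\E[\xi_{T_n}-\xi_1]
=\frac{\pi_0v_0+\pi_1v_1}H\log n+\bo(1).
\]
The third assertion follows from \eqref{wald} and \eqref{def_sigma}.
\end{proof}

\section{Analysis of the Mean}\label{sec:mean}

Lemmas~\ref{lem:insert} and \ref{lem:mart} and the triangle inequality give the estimate on which the rest of the paper is based:
\begin{equation}\label{key}
\Big\|B_n-B_{n-1}-\frac{\log n}H-X_n(\Xi_n)\Big\|_2\le C,\qquad n\ge1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, the mean]
As $X_n$ is centered, \eqref{key} implies $\E[B_n]-\E[B_{n-1}]=H^{-1}\log n+\bo(1)$. Summing over the insertions,
\[
\E[B_n]=\frac{\log n!}H+\bo(n)=\frac1H\,n\log n+\bo(n).\qedhere
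\]
\end{proof}

\section{Analysis of the Variance}\label{sec:var}

We apply the function $X_n(\cdot)$ to each of the $n$ strings and write
\begin{equation}\label{decomp}
B_n-\E[B_n]=S_n+R_n,\qquad S_n:=\sum_{j=1}^nX_n(\Xi_j).
\end{equation}
The terms of $S_n$ are independent, identically distributed and centered. By Lemma~\ref{lem:mart},
\begin{equation}\label{var_S}
\|S_n\|_2^2=\sigma^2n\log n+\bo(n).
\end{equation}
The remainder $R_n$ is of smaller order:

\begin{prop}\label{prop:rem}
We have $\|R_n\|_2=\bo(\sqrt n)$.
\end{prop}

We use the Efron--Stein inequality \cite{EfSt81,Steele86} in the following form, and include its usual proof.

\begin{lem}\label{lem:ES}
Let $R$ be a square integrable function of independent random elements $\Xi_1,\ldots,\Xi_n$. For each $j$, let $R^{(j)}$ be a square integrable function of $(\Xi_i)_{i\ne j}$. Then
\[
\V(R)\le\sum_{j=1}^n\|R-R^{(j)}\|_2^2 .
\]
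\end{lem}

\begin{proof}
Let $\G_j:=\sigma(\Xi_1,\ldots,\Xi_j)$, with $\G_0$ trivial, and let $D_j:=\E[R\mid\G_j]-\E[R\mid\G_{j-1}]$. By orthogonality, $\V(R)=\sum_j\|D_j\|_2^2$. Independence gives $\E[R^{(j)}\mid\G_j]=\E[R^{(j)}\mid\G_{j-1}]$. Hence $D_j=W_j-\E[W_j\mid\G_{j-1}]$ with $W_j:=\E[R-R^{(j)}\mid\G_j]$, and so $\|D_j\|_2\le\|W_j\|_2\le\|R-R^{(j)}\|_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rem}]
Let $B^{(j)}$ be the cost of sorting the $n-1$ strings other than $\Xi_j$. The variable
\[
R^{(j)}:=B^{(j)}+\frac{\log n}H-\E[B_n]-\sum_{i\ne j}X_n(\Xi_i)
\]
does not involve $\Xi_j$, and
\[
R_n-R^{(j)}=B_n-B^{(j)}-\frac{\log n}H-X_n(\Xi_j).
\]
By symmetry, this difference has the same distribution for all $j$. For $j=n$ it is the variable in \eqref{key}. As $\E[R_n]=0$, Lemma~\ref{lem:ES} gives $\|R_n\|_2^2\le Cn$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, the variance]
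By \eqref{decomp}, \eqref{var_S}, Proposition~\ref{prop:rem} and the Cauchy--Schwarz inequality,
\[
\V(B_n)=\|S_n\|_2^2+2\,\E[S_nR_n]+\|R_n\|_2^2=\sigma^2n\log n+\bo\big(n\sqrt{\log n}\big).\qedhere
\]
\end{proof}

\section{Asymptotic Normality}\label{sec:limit}

The limit law is inherited from the independent sum $S_n$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, the limit law]
The variables $X_n(\Xi_j)/\sqrt{n\log n}$, $1\le j\le n$, are independent and centered. By \eqref{var_S}, the sum of their variances tends to $\sigma^2>0$. By \eqref{X_bound}, they are bounded by $C\sqrt{(\log n)/n}\to0$, so Lindeberg's condition holds. Therefore
\[
\frac{S_n}{\sqrt{n\log n}}\stackrel{d}{\longrightarrow}\mathcal N(0,\sigma^2).
\]
Proposition~\ref{prop:rem} shows that $R_n/\sqrt{n\log n}\to0$ in $L_2$, and we have proved that $\V(B_n)/(n\log n)\to\sigma^2$. The assertion follows from \eqref{decomp} and Slutsky's lemma.
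\end{proof}

\noindent
{\bf Remark.} Section~\ref{sec:insert} uses no property of the distribution of a string other than \eqref{decay}. So for independent strings from any source whose prefix probabilities satisfy \eqref{decay} with some $q<1$, Lemmas~\ref{lem:insert} and \ref{lem:ES} give
\[
\V\Big(B_n-\sum_{j=1}^nT_n(\Xi_j)\Big)=\bo(n),
\]
with a constant depending only on $q$. If $\V(T_n)\to\infty$, then $\V(B_n)\sim n\V(T_n)$, and $B_n$ is asymptotically normal by \eqref{T_bound} and the argument above. The Markov property serves only to compute the mean and the variance of $T_n$.

\end{document}
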